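\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\db}{\bar\partial}
\newcommand{\hH}{\widehat H}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{pr}
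\newcommand{\hch}{\widehat{\ch}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Coherent sheaves and differential characters]{Deligne Chern classes of coherent analytic sheaves through differential characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Grivaux's theorem: coherent sheaves on compact complex manifolds have Chern classes in rational Deligne cohomology, which are compatible with exact sequences, products and pullbacks, and obey the Grothendieck--Riemann--Roch formula for projective morphisms. The classes are obtained in one step, from the Cheeger--Simons character of a superconnection on a smooth resolution of the sheaf. The proof uses neither resolution of singularities nor induction on the dimension.
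\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a holomorphic vector bundle on a compact complex manifold $X$. Its Chern classes in Betti cohomology and in Hodge cohomology have a common refinement in the Deligne cohomology groups $H^{2p}_D(X,\Z(p))$. Two constructions of this refinement are classical. The first rests on the projective bundle formula \cite[\S\,8]{EV}. The second starts from a connection on $E$ whose $(0,1)$-part is $\db$. The $p$-th Chern form of this connection lies in the $p$-th step of the Hodge filtration, and for this reason its Cheeger--Simons character \cite{CS} defines a Deligne class (see \cite{Br}, \cite{DHZ}, \cite{Ha}).

\medskip
On a projective manifold, one passes from vector bundles to coherent sheaves by taking locally free resolutions \cite{BoSe}. Voisin \cite{Vo} has shown that such resolutions may fail to exist on a complex torus. Several substitutes are known. Real-analytic resolutions give topological Chern classes \cite{AH}, twisted resolutions give classes in Hodge cohomology \cite{OTT}, and Green's simplicial resolutions give classes in analytic de Rham cohomology \cite{TT}. The case of Deligne cohomology was settled by Grivaux. We write
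\[
H_D(X)=\bigoplus_{p\geq0}H^{2p}_D(X,\Q(p)),
\]
and $G(X)$ for the Grothendieck ring of coherent sheaves on $X$.

\begin{theorem}[{\cite[Theorem 1.1]{Gri}}]\label{main}
To each coherent sheaf $\cF$ on a compact complex manifold $X$ one can attach classes $c_p(\cF)$ and $\ch_p(\cF)$ in $H_D^{2p}(X,\Q(p))$ with the following properties.
\begin{enumerate}
\item[(i)] If $0\to\cF\to\cG\to\cH\to0$ is exact, then $c(\cG)=c(\cF)c(\cH)$ and $\ch(\cG)=\ch(\cF)+\ch(\cH)$. Thus $c\colon G(X)\to H_D(X)^\times$ is a group morphism. Moreover $\ch\colon G(X)\to H_D(X)$ is a ring morphism.
\item[(ii)] For $f\colon X\to Y$ holomorphic and $y\in G(Y)$, we have $c(f^!y)=f^*c(y)$ and $\ch(f^!y)=f^*\ch(y)$.
\item[(iii)] On locally free sheaves, $c$ and $\ch$ are the usual classes.
\item[(iv)] If $i\colon Z\to X$ is the inclusion of a closed submanifold and $\cF$ is coherent on $Z$, then
\[
\ch(i_*\cF)=i_*\bigl(\ch(\cF)\td(N_{Z/X})^{-1}\bigr).
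\]
\item[(v)] If $f\colon X\to Y$ is a projective morphism of compact complex manifolds and $\cF$ is coherent on $X$, then
\[
\ch(f_![\cF])\td(Y)=f_*\bigl(\ch(\cF)\td(X)\bigr).
\]
\end{enumerate}
\end{theorem}

As in \cite[proof of Theorem 6.2]{Gri}, a projective morphism is a closed immersion into some $Y\times\PP^N$ followed by the projection. Our proof also allows any projective bundle $\PP(V)$ over $Y$ in place of $Y\times\PP^N$.

\medskip
Grivaux builds the classes by induction on $\dim X$. He treats in turn sheaves supported on a smooth hypersurface, sheaves supported on a normal crossing divisor, torsion sheaves and arbitrary sheaves, using Hironaka's theorem and a flattening theorem. The Whitney formula then requires further modifications of $X$ and a deformation argument. Wu \cite{Wu} has applied the same method to rational Bott--Chern cohomology.

A different line of work begins with Block \cite{Bl} and Bondal--Rosly \cite{BR}, who represent coherent sheaves by flat $\db$-superconnections on graded smooth vector bundles. These objects are called \emph{cohesive modules}. Qiang \cite{Qi}, Bismut--Shen--Wei \cite{BSW} and Bondal--Rosly use them to define Chern classes in real or complex Bott--Chern cohomology. Such classes do not determine Deligne classes: they vanish, for instance, on all of $\Pic^0$ of a torus.

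\medskip
The purpose of this article is to prove Theorem \ref{main} by applying the Cheeger--Simons construction to cohesive modules. The definition of the classes takes three steps.
\begin{enumerate}
\item[--] Resolve $\cC^\infty_X\otimes\cF$ by smooth vector bundles, and extend $\db$ to an operator $D$ of square zero on this resolution.
\item[--] Lift $D$ to a superconnection $\bA$. Since $D^2=0$, the form $\str(\bA^{2p})$ lies in the $p$-th step of the Hodge filtration.
\item[--] Take the Deligne class of the differential character which refines this form.
\end{enumerate}
The identities we need are then checked on differential forms, because a Grassmannian has no odd cohomology (Lemma \ref{rigid}). The one which deserves attention is the vanishing of the class of an acyclic cohesive module. We obtain it by writing down a flat lift (Proposition \ref{cohesive} (iii)). Properties (i)--(iii) follow, and (iv) and (v) are formal consequences of them.

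\medskip
Let us say what is borrowed. Lemma \ref{rigid} and Proposition \ref{exist} adapt the classifying space argument of \cite{CS} (see also \cite{Bu}) to Quillen's superconnections \cite{Qu}. Lemmas \ref{model} and \ref{lift} are elementary cases of the results of \cite{Bl}, \cite{BR} and \cite{BSW}, and their method goes back to the twisted resolutions of \cite{OTT}. We prove both lemmas, and we do not use the equivalence of categories established in those works. The proof of (iv) is the deformation to the normal cone of \cite[\S\,15.2]{Fu}, also used in \cite{BSW}, and the proof of (v) uses Beilinson's resolution of the diagonal \cite{Be}. Our contribution is to combine cohesive modules with differential characters, and to show that this yields the whole theorem.

Apart from textbook material, we quote Malgrange's flatness theorem, the basic formalism of Deligne cohomology (Proposition \ref{deligne}) and, for (v) only, standard facts on direct images. We need no $K$-theory with supports, and no blowup, excess or self-intersection formula. By the uniqueness theorem \cite[Theorem 6.3]{Gri}, which plays no role in the proof, the classes obtained here are those of Grivaux.

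\medskip
Section \ref{sec:char} contains the material on Deligne cohomology and differential characters. The classes are defined in Section \ref{sec:constr}. Properties (i)--(iii) are proved in Section \ref{sec:whitney}, and properties (iv) and (v) in Section \ref{sec:grr}.

\section{Notations and conventions}

\noindent\textit{Manifolds and forms.}
Manifolds are connected. The letter $M$ stands for a smooth manifold, and $X$, $Y$, $Z$ for compact complex manifolds. We write $\cA$ for the de Rham complex of sheaves of smooth complex forms, and $\cC=\cA^0$. On a complex manifold we put $F^p\cA=\bigoplus_{r\geq p}\cA^{r,\bullet}$, so that $\cA/F^1\cA=\cA^{0,\bullet}$. If $\omega$ is a form on $M\times\R$, then $\int_0^1\omega$ is its integral along $[0,1]$, a form on $M$.

\medskip
\noindent\textit{Graded objects.}
Vector bundles are complex, and are identified with their sheaves of sections. A graded bundle $E=\bigoplus_{j\in\Z} E^j$ has finite total rank. We put $\cA(E)=\cA\otimes_\cC E$, with the total grading. Linearity, commutators, shifts and tensor products follow the Koszul sign rule. The cohomology sheaves of a complex $S$ are written $h^j(S)$.

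\medskip
\noindent\textit{Modules over smooth functions.}
By partitions of unity, $\Hom_\cC(E,\cdot)$ is an exact functor on sheaves of $\cC$-modules whenever $E$ is a smooth vector bundle. So vector bundles are projective objects. If $E$ is a bounded complex of vector bundles and $S$ is a complex of $\cC$-modules, the complex $\Hom_\cC(E,S)$ therefore has the two usual properties:
\begin{enumerate}
\item[(P1)] It is exact if $S$ is exact.
\item[(P2)] If $E^j=0$ for $j>0$ and $h^j(S)=0$ for $j<0$, its cohomology vanishes in negative degrees and equals $\Hom_\cC(h^0(E),h^0(S))$ in degree $0$.
\end{enumerate}

\medskip
\noindent\textit{Coherent sheaves.}
On a complex manifold, $\cC$ is flat over $\cO$ (Malgrange \cite[Ch.~VI]{Ma}; see also \cite{An}). Hence $\cF\mapsto\cF^\infty=\cC\otimes_\cO\cF$ is an exact functor. The operator $\db\otimes1$ on $\cA^{0,\bullet}\otimes_\cO\cF$ is denoted by $\db$. The operations on Grothendieck groups are
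\[
[\cF]\cdot[\cG]=\sum_j(-1)^j[\Tor_j(\cF,\cG)],\qquad
f^![\cF]=\sum_j(-1)^j[L_jf^*\cF],
\]
and $f_![\cF]=\sum_j(-1)^j[R^jf_*\cF]$.

\section{Deligne cohomology and differential characters}\label{sec:char}

\subsection{Deligne cohomology}

For a subcomplex $\cS$ of $\cA$, let $\Q_\cS$ be the complex of sheaves $\Cone(\Q\oplus\cS\to\cA)[-1]$. Its sections of degree $k$ are the triples $(a,\omega,\eta)$, where $a\in\Q$ is zero unless $k=0$, $\omega\in\cS^k$ and $\eta\in\cA^{k-1}$. The differential is
\[
d(a,\omega,\eta)=(0,\,d\omega,\,\omega-a-d\eta).
\]
If $\cS\wedge\cS'\subset\cS''$, Beilinson's formula
\begin{equation}\label{product}
(a,\omega,\eta)\cdot(a',\omega',\eta')=(aa',\ \omega\wedge\omega',\ a\eta'+\eta\wedge\omega')
\end{equation}
defines an associative pairing of complexes $\Q_\cS\otimes\Q_{\cS'}\to\Q_{\cS''}$. We trivialize Tate twists by dividing by powers of $2\pi\sqrt{-1}$. Then the Dolbeault lemma gives
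\[
H_D^{2p}(X,\Q(p))=\HH^{2p}(X,\Q_{F^p\cA}),
\]
and \eqref{product} induces the usual product \cite[\S\S\,1--3]{EV}.

The following facts are standard. See \cite[\S\S\,1, 7, 8]{EV} for (i) and (ii), and \cite[\S\,2]{EZ}, \cite[\S\,1]{Ja} for (iii).

\begin{proposition}\label{deligne}\leavevmode
\begin{enumerate}
\item[(i)] $H_D(X)$ is a commutative graded $\Q$-algebra, contravariant in $X$. It is $\Q$ in weight $p=0$ and vanishes for $p>\dim X$. The exponential sequence gives a natural morphism $c_1\colon\Pic(X)\to H^2_D(X,\Q(1))$.
\item[(ii)] Let $V$ be a holomorphic bundle of rank $r$ on $X$, let $\pi\colon\PP(V)\to X$ be its bundle of lines, and let $\xi=c_1(\cO(1))$. Then $H_D(\PP(V))$ is free over $H_D(X)$ with basis $1,\xi,\dots,\xi^{r-1}$. The relation $\sum_j\pi^*c_j(V)\,\xi^{r-j}=0$ defines the usual Chern classes. They are functorial and satisfy the Whitney formula.
\item[(iii)] A holomorphic map $f\colon X\to Y$ has a Gysin morphism $f_*\colon H_D(X)\to H_D(Y)$, which raises the weight by $\dim Y-\dim X$. It is compatible with composition and with the topological Gysin morphism, and $f_*(x\cdot f^*y)=f_*x\cdot y$. If $f$ is the inclusion of a smooth hypersurface, then $f_*1=c_1(\cO_Y(X))$.
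\end{enumerate}
\end{proposition}

In the situation of (ii), the degrees and the comparison with topology give
\begin{equation}\label{push}
\pi_*\xi^j=0\quad(j<r-1),\qquad \pi_*\xi^{r-1}=1.
\end{equation}

\subsection{Differential characters}

The group of differential characters of degree $2p$ on $M$ is
\[
\hH^{2p}(M)=\HH^{2p}(M,\Q_{\cA^{\geq2p}}).
\]
By \eqref{product}, $\hH(M)=\bigoplus_p\hH^{2p}(M)$ is a ring, contravariant for smooth maps.

For any subcomplex $\cS\subset\cA^{\geq2p}$, the projection $\Q_\cS\to\cS$ has a kernel quasi-isomorphic to $(\C/\Q)[-1]$. This gives an exact sequence
\begin{equation}\label{exact}
0\to H^{2p-1}(M,\C/\Q)\to\HH^{2p}(M,\Q_\cS)\xrightarrow{R}\cS^{2p}(M)_{\mathrm{closed}}\to H^{2p}(M,\C/\Q).
\end{equation}
The map $R$ is called the \emph{curvature}, and it is a ring morphism on $\hH(M)$. A global form $\eta$ of degree $2p-1$ gives a cocycle $(0,d\eta,\eta)$. We write $\iota(\eta)\in\hH^{2p}(M)$ for its class, so that $R\iota(\eta)=d\eta$.

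\begin{lemma}\label{homotopy}
If $x\in\hH(M\times\R)$ has restriction $x_t$ to $M\times\{t\}$, then $x_1-x_0=\iota\bigl(\int_0^1R(x)\bigr)$.
\end{lemma}

\begin{proof}
The form $\eta=\int_0^tR(x)$ on $M\times\R$ satisfies $d\eta=R(x)-\pr_1^*R(x_0)$. By \eqref{exact}, the class $x-\pr_1^*x_0-\iota(\eta)$ lies in $H^{\mathrm{odd}}(M\times\R,\C/\Q)$. It vanishes at $t=0$, hence at $t=1$.
\end{proof}

On a complex manifold $X$, let $\hH_F(X)\subset\hH(X)$ be the subring of classes whose component of degree $2p$ has curvature in $F^p$ for every $p$.

\begin{lemma}\label{rho}
There is a ring morphism $\rho\colon\hH_F(X)\to H_D(X)$, compatible with holomorphic pullbacks, such that $\rho(\iota(\eta))=0$ for all $\eta\in F^p\cA^{2p-1}(X)$.
\end{lemma}

\begin{proof}
Put $\cS=F^p\cA\cap\cA^{\geq2p}$. Comparing the sequences \eqref{exact} for $\cS$ and for $\cA^{\geq 2p}$, we find $\hH_F^{2p}(X)=\HH^{2p}(X,\Q_\cS)$. We let $\rho$ be induced by the inclusion $\cS\subset F^p\cA$. It is multiplicative because all products are given by \eqref{product}. Finally $(0,d\eta,\eta)=d(0,\eta,0)$ in $\Q_{F^p\cA}$.
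\end{proof}

We recall the character of a line bundle $L$ with a connection $\nabla$. Choose local frames $e_j$ on a good cover, with $e_k=g_{jk}e_j$ and $\nabla e_j=\theta_je_j$. Put
\[
f_{jk}=\frac{\log g_{jk}}{2\pi\sqrt{-1}},\qquad \eta_j=\frac{\sqrt{-1}}{2\pi}\,\theta_j .
\]
The \v Cech cochains $(\check\delta f,0,0)$, $(0,0,f_{jk})$ and $(0,d\eta_j,\eta_j)$ form a cocycle. Its class $\hat c_1(L,\nabla)\in\hH^2(M)$ is natural in $(L,\nabla)$ and has curvature $\frac{\sqrt{-1}}{2\pi}\nabla^2$.

Suppose that $L$ is holomorphic and $\nabla^{0,1}=\db$, and take holomorphic frames. Then $\eta_j\in F^1$. Subtracting the coboundary of $(0,\eta_j,0)$ leaves $(\check\delta f,0,0)$ and $(0,df_{jk},f_{jk})$, which is the cocycle given by the exponential sequence. Therefore
\begin{equation}\label{line}
\rho\bigl(\hat c_1(L,\nabla)\bigr)=c_1(L).
\end{equation}

\subsection{The character of a superconnection}

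A \emph{superconnection} on a graded bundle $E$ over $M$ is an operator $\bA$ of total degree $1$ on $\cA(E)$ which satisfies the Leibniz rule for $d$. It amounts to a connection on each $E^j$ together with, for each $k\neq1$, a $k$-form with values in the endomorphisms of degree $1-k$ of $E$. The operator $\bA^2$ is $\cA$-linear, and the forms
\[
\ch_p(\bA)=\frac1{p!}\str\Bigl(\frac{\sqrt{-1}}{2\pi}\,\bA^2\Bigr)^p
\]
are closed \cite{Qu}. Since $\bA^2$ has total degree $2$, the form $\ch_p(\bA)$ has degree exactly $2p$. We put $\ch(\bA)=\sum_p\ch_p(\bA)$.

\begin{proposition}\label{exist}
One can attach to every superconnection $\bA$ a class $\hch(\bA)\in\hH(M)$ with curvature $\ch(\bA)$, compatibly with pullbacks and with isomorphisms of graded bundles.
\end{proposition}

\begin{proof}
An embedding $e$ of $E$ in a trivial graded bundle gives a map $g\colon M\to\Gr$ to a product of Grassmannians, one for each nonzero $E^j$. It identifies $E$ with the pullback of the tautological graded bundle. Let $\nabla$ be the connection on the latter defined by orthogonal projection. The form $\ch(\nabla)$ has rational periods and $H^{\mathrm{odd}}(\Gr,\C/\Q)=0$. By \eqref{exact}, there is a unique $u\in\hH(\Gr)$ with curvature $\ch(\nabla)$. Using the superconnection $(1-t)g^*\nabla+t\bA$ on $M\times\R$, we set
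\[
\hch(\bA,e)=g^*u+\iota\Bigl(\int_0^1\ch\bigl((1-t)g^*\nabla+t\bA\bigr)\Bigr).
\]
This class is natural in $(\bA,e)$, and has curvature $\ch(\bA)$ by Stokes' formula. By the uniqueness of $u$, it does not change when zero coordinates are added to $e$.

Two embeddings $e_0$, $e_1$ give an embedding $\tilde e=((1-t)e_0,te_1)$ of $\pr_1^*E$ over $M\times\R$. The curvature of $\hch(\pr_1^*\bA,\tilde e)$ does not involve $dt$. Hence $\hch(\bA,e_0)=\hch(\bA,e_1)$ by Lemma \ref{homotopy}.
\end{proof}

The next lemma turns identities between forms into identities between characters. A \emph{datum} on $M$ consists of finitely many vector bundles, a connection on each of them, and finitely many forms with values in the bundles of homomorphisms between them. No equation is imposed. The \emph{type} of a datum records the ranks of the bundles, and the degrees, sources and targets of the forms.

\begin{lemma}\label{rigid}
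Suppose that a class $\theta\in\hH(M)$ is attached to every datum of a given type on every manifold $M$, compatibly with pullbacks and isomorphisms. If $R(\theta)$ is always zero, then $\theta$ is always zero.
\end{lemma}

\begin{proof}
The data with given underlying bundles form an affine space, so any two of them are the restrictions at $t=0$ and $t=1$ of a datum on $M\times\R$. By Lemma \ref{homotopy}, $\theta$ depends only on the bundles. These are pulled back from a product $\Gr$ of Grassmannians, so we may compute $\theta$ with a datum pulled back from $\Gr$. On $\Gr$ we have $\theta\in H^{\mathrm{odd}}(\Gr,\C/\Q)=0$ by \eqref{exact}.
\end{proof}

\begin{proposition}\label{identities}\leavevmode
\begin{enumerate}
\item[(i)] If $\bA$ is a triangular superconnection on $E_1\oplus E_2$, with diagonal entries $\bA_1$ and $\bA_2$, then $\hch(\bA)=\hch(\bA_1)+\hch(\bA_2)$.
\item[(ii)] $\hch(\bA[1])=-\hch(\bA)$ and $\hch(\bA\otimes1+1\otimes\bA')=\hch(\bA)\,\hch(\bA')$.
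\item[(iii)] For a line bundle $(L,\nabla)$ placed in degree $0$, $\hch(\nabla)=\exp\hat c_1(L,\nabla)$.
\item[(iv)] Let $v\colon B\to B'$ be an isomorphism of degree $1$ of graded bundles, and let $\bB$ be a superconnection on $B$. Let $\gamma=v+\nu\colon\cA(B)\to\cA(B')$ be linear of total degree $1$, where $\nu$ only involves forms of positive degree. Then $\gamma$ is invertible, and
\begin{equation}\label{flat}
\bA=\begin{pmatrix}\bB&-\bB^2\gamma^{-1}\\ \gamma&-\gamma\,\bB\,\gamma^{-1}\end{pmatrix}
\end{equation}
is a superconnection on $B\oplus B'$ with $\hch(\bA)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The identities (i)--(iii) hold for the curvatures. Indeed, the supertrace of a triangular matrix only involves its diagonal, it changes sign under a shift, and it is multiplicative on tensor products. We apply Lemma \ref{rigid} to the difference of the two sides.

In (iv), $\gamma$ is invertible because $v^{-1}\nu$ is nilpotent. The off-diagonal entries of \eqref{flat} are linear. Both diagonal entries satisfy the Leibniz rule, since $\gamma$ is odd. Multiplying the matrices gives $\bA^2=0$, and $\str(1)=0$, so $\ch(\bA)=0$. If we identify $B'$ with $B[-1]$ by $v$, then $(B,\bB,\nu)$ is a datum subject to no equation, and Lemma \ref{rigid} applies.
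\end{proof}

\section{Construction of Chern classes}\label{sec:constr}

We first define the Chern character of a cohesive module. We then represent each coherent sheaf by a cohesive module, and show that the choice does not matter.

\subsection{Cohesive modules}

A \emph{cohesive module} on a complex manifold is a pair $\cP=(E,D)$. Here $E$ is a graded smooth bundle, and $D$ is an operator of total degree $1$ on $\cA^{0,\bullet}(E)$ which satisfies the Leibniz rule for $\db$ and the equation $D^2=0$. We write
\[
D=v+D_1+D_2+\cdots,
\]
where the subscript is the form degree. Thus $D_1$ is a $\db$-connection and the other terms are linear. The equation $D^2=0$ begins with $v^2=0$ and $[v,D_1]=0$. We put $h^j(\cP)=h^j(E,v)$. This $\cC$-module carries an operator
\[
\db\colon h^j(\cP)\to\cA^{0,1}\otimes_\cC h^j(\cP)
\]
induced by $D_1$.

A \emph{morphism} $\phi\colon\cP\to\cP'$ is an $\cA^{0,\bullet}$-linear map $\phi=\phi_0+\phi_1+\cdots$ of total degree $0$ such that $D'\phi=\phi D$. In form degrees $0$ and $1$, this equation shows that $\phi_0$ is a chain map, and that the induced maps $h^j(\cP)\to h^j(\cP')$ commute with $\db$. Shifts, tensor products and holomorphic pullbacks of cohesive modules are defined in the evident way. The cone of $\phi$ is $\cP'\oplus\cP[1]$ with the usual triangular differential, and its underlying complex is the cone of $\phi_0$.

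A superconnection $\bA$ on $E$ preserves $F^1\cA(E)$. We call it a \emph{lift} of $D$ if it induces $D$ on the quotient $\cA^{0,\bullet}(E)$. Lifts exist: it is enough to complete $D_1$ to a connection. For a lift, the equation $D^2=0$ says that $\bA^2$ has coefficients in $F^1$. Hence $\ch_p(\bA)\in F^p$, that is, $\hch(\bA)\in\hH_F(X)$.

\begin{proposition}\label{cohesive}
The class $\ch(\cP)=\rho(\hch(\bA))\in H_D(X)$ does not depend on the lift $\bA$. It has the following properties.
\begin{enumerate}
\item[(i)] $\ch(\cP[1])=-\ch(\cP)$, and $\ch(\Cone\phi)=\ch(\cP')-\ch(\cP)$ for any morphism $\phi\colon\cP\to\cP'$.
\item[(ii)] $\ch(\cP\otimes\cP')=\ch(\cP)\ch(\cP')$, and $\ch(f^*\cP)=f^*\ch(\cP)$ for $f$ holomorphic.
\item[(iii)] If $h^j(\cP)=0$ for all $j$, then $\ch(\cP)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bA_0$, $\bA_1$ be two lifts. Each $\bA_t=(1-t)\bA_0+t\bA_1$ is a lift, and together they form a superconnection $\tilde\bA$ on $X\times\R$ with
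\[
\tilde\bA^2=\bA_t^2+dt\,(\bA_1-\bA_0).
\]
Both $\bA_t^2$ and $\bA_1-\bA_0$ have coefficients in $F^1$, so $\int_0^1\ch_p(\tilde\bA)$ lies in $F^p\cA^{2p-1}(X)$. Lemmas \ref{homotopy} and \ref{rho} give the independence of the lift.

Shifts, tensor products and holomorphic pullbacks of lifts are lifts, and a cone has a triangular lift. So (i) and (ii) follow from Propositions \ref{exist} and \ref{identities} and Lemma \ref{rho}.

Let us prove (iii). As $(E,v)$ is a bounded exact complex of vector bundles, $B'=\ker v$ is a graded subbundle of $E$. Choose a graded complement $B$. Then $v\colon B\to B'$ is an isomorphism. In the decomposition $E=B\oplus B'$, write
\[
D=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}.
\]
The entry $\gamma$ is linear and its component of form degree $0$ is $v$, so it is invertible. The first column of the equation $D^2=0$ reads $\alpha^2+\beta\gamma=0$ and $\gamma\alpha+\delta\gamma=0$. Therefore
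\[
\beta=-\alpha^2\gamma^{-1},\qquad \delta=-\gamma\alpha\gamma^{-1}.
\]
Choose a superconnection $\bB$ on $B$ which induces $\alpha$ modulo $F^1$, and extend $\gamma$ to an $\cA$-linear map. Then \eqref{flat} is a lift of $D$, and its character is zero by Proposition \ref{identities} (iv).
\end{proof}

\subsection{Models of a coherent sheaf}

\begin{definition}
A \emph{model} of a coherent sheaf $\cF$ is a cohesive module $\cP=(E,D)$ such that $E^j=0$ for $j>0$ and $h^j(\cP)=0$ for $j<0$, together with an isomorphism $h^0(\cP)\simeq\cF^\infty$ commuting with $\db$.
\end{definition}

A bounded complex $(L,v)$ of holomorphic vector bundles gives a cohesive module $\cP_L=(L^\infty,v+\db)$. By flatness,
\begin{equation}\label{hol}
h^j(\cP_L)=h^j(L)^\infty,
\end{equation}
compatibly with $\db$. In particular, a finite locally free resolution of $\cF$ provides a model. Models, however, always exist.

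\begin{lemma}\label{model}
Every coherent sheaf $\cF$ on a compact complex manifold $X$ has a model.
\end{lemma}

\begin{proof}
\emph{First step: $\cF^\infty$ has a finite resolution by smooth vector bundles.} By the syzygy theorem and flatness, it locally has one of length at most $\dim X$. So it suffices to show that a $\cC$-module $\cS$ which locally has such resolutions of length at most $m$ has a global one. This is clear for $m=0$.

Let $m>0$. Multiplying local generators by a finite partition of unity, we get a surjection $\cC^N\to\cS$, with kernel $\cK$. Let $L_\bullet\to\cS$ be a local resolution of length at most $m$. Schanuel's lemma gives
\[
\cK\oplus L_0\simeq\ker(L_0\to\cS)\oplus\cC^N .
\]
Hence $\cK\oplus L_0$ has a resolution $L'_\bullet$ of length at most $m-1$. Replacing $L'_0$ by the kernel of the surjection $L'_0\to L_0$, we obtain a local resolution of $\cK$ of length at most $m-1$. We conclude by induction on $m$.

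\smallskip
\emph{Second step: construction of $D$.} Let $\epsilon\colon(E,v)\to\cF^\infty$ be such a resolution, placed in degrees $\leq0$. Its kernel $K\subset E$ is an exact complex. We extend $\epsilon$ linearly to $\cA^{0,\bullet}(E)$.

Choose a $\db$-connection $\nabla$ on each $E^j$. The map $\epsilon\nabla-\db\epsilon\colon E^0\to\cA^{0,1}\otimes\cF^\infty$ is linear, so it lifts to $\cA^{0,1}\otimes E^0$. After subtracting this lift from $\nabla$, the operator $D=v+\nabla$ satisfies
\begin{equation}\label{aug}
\epsilon D=\db\epsilon ,
\end{equation}
and the linear operator $D^2$ has no component of form degree $0$.

Suppose that $D$ satisfies \eqref{aug} and that $D^2=\Theta_k+\Theta_{k+1}+\cdots$ starts in form degree $k\geq1$. Since $\epsilon D^2=0$, we have $\Theta_k\in\Hom_\cC(E,\cA^{0,k}\otimes K)$. Since $[D,D^2]=0$, we have $[v,\Theta_k]=0$. By (P1), $\Theta_k=-[v,u]$ for some $u\in\Hom_\cC(E,\cA^{0,k}\otimes K)$ of total degree $1$. Then $D+u$ satisfies \eqref{aug}, and
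\[
(D+u)^2=D^2+[D,u]+u^2
\]
starts in form degree at least $k+1$. After at most $\dim X$ corrections, $D^2=0$. The term $v$ has not changed, and \eqref{aug} shows that $h^0(E,v)\simeq\cF^\infty$ commutes with $\db$.
\end{proof}

The next lemma does not require compactness.

\begin{lemma}\label{lift}
Let $\cP=(E,D)$ and $\cP'=(E',D')$ be cohesive modules such that $E^j=0$ for $j>0$ and $h^j(\cP')=0$ for $j<0$. Then every $\cC$-linear map $g\colon h^0(\cP)\to h^0(\cP')$ commuting with $\db$ is induced by a morphism $\cP\to\cP'$.
\end{lemma}

\begin{proof}
By (P2), $g$ is induced by a chain map $\phi_0\colon E\to E'$. Suppose that $\phi=\phi_0+\dots+\phi_{k-1}$ has been found, with $k\geq1$, so that the linear map $\psi=D'\phi-\phi D$ starts in form degree $k$. Since $D'\psi+\psi D=0$, the component $\psi_k$ is a cocycle of degree $1-k$ in $\Hom_\cC(E,\cA^{0,k}\otimes E')$.

We claim that it is a coboundary. For $k\geq2$, this follows from (P2). For $k=1$, (P2) identifies its class with the map induced on $h^0$ by $D_1'\phi_0-\phi_0D_1$. This map is $\db g-g\db=0$.

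So $\psi_k=-(v'\phi_k-\phi_kv)$ for some $\phi_k$ of form degree $k$ and total degree $0$. We replace $\phi$ by $\phi+\phi_k$, and the process stops when $k$ exceeds the dimension.
\end{proof}

\subsection{Definition of the classes}

\begin{proposition}\label{devissage}
Let $\cM$ be a cohesive module on $X$ and let $J\subset\Z$ be finite. Assume that $h^j(\cM)=0$ for $j\notin J$, and that for $j\in J$ there are a coherent sheaf $\cF_j$ and an isomorphism $h^j(\cM)\simeq\cF_j^\infty$ commuting with $\db$. Then, for any models $\cP_j$ of the sheaves $\cF_j$,
\[
\ch(\cM)=\sum_{j\in J}(-1)^j\ch(\cP_j).
\]
\end{proposition}

\begin{proof}
We argue by induction on the cardinality of $J$. If $J$ is empty, this is Proposition \ref{cohesive} (iii). Otherwise, after a shift, we may assume that $\min J=0$. Lemma \ref{lift} gives a morphism $\phi\colon\cP_0\to\cM$ which is an isomorphism on $h^0$. By the long exact sequence of the cone, $h^j(\Cone\phi)=0$ for $j\leq0$, and the morphism $\cM\to\Cone\phi$ is an isomorphism on $h^j$ for $j>0$. Thus the induction hypothesis applies to $\Cone\phi$ and $J\setminus\{0\}$. It remains to note that $\ch(\cM)=\ch(\cP_0)+\ch(\Cone\phi)$.
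\end{proof}

Taking $J=\{0\}$, we see that two models of the same sheaf have the same Chern character.

\begin{definition}\label{def}
For a coherent sheaf $\cF$ on $X$, we put $\ch(\cF)=\ch(\cP)$, where $\cP$ is any model of $\cF$. The total Chern class is given by Newton's formula
\begin{equation}\label{newton}
c(\cF)=\exp\Bigl(\sum_{p\geq1}(-1)^{p-1}(p-1)!\,\ch_p(\cF)\Bigr).
\end{equation}
\end{definition}

\section{The Whitney formula and functoriality}\label{sec:whitney}

We now prove parts (i)--(iii) of Theorem \ref{main}. In view of \eqref{newton}, only the statements about $\ch$ need a proof.

\begin{proposition}\label{whitney}
If $0\to\cF\to\cG\to\cH\to0$ is an exact sequence of coherent sheaves, then $\ch(\cG)=\ch(\cF)+\ch(\cH)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lift}, the map $\cF^\infty\to\cG^\infty$ is induced by a morphism $\phi$ from a model of $\cF$ to a model of $\cG$. This map is injective with cokernel $\cH^\infty$, so $\Cone\phi$ is a model of $\cH$. We apply Proposition \ref{cohesive} (i).
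\end{proof}

\begin{proposition}\label{functor}
The map $\ch\colon G(X)\to H_D(X)$ commutes with pullbacks and with products.
\end{proposition}

\begin{proof}
Let $f\colon X\to Y$ be holomorphic, and let $\cP=(E,D)$ be a model of a coherent sheaf $\cF$ on $Y$. We claim that there are isomorphisms
\begin{equation}\label{tor}
h^{-j}(f^*\cP)\simeq(L_jf^*\cF)^\infty
\end{equation}
commuting with $\db$. Granting this, Propositions \ref{cohesive} (ii) and \ref{devissage} give
\[
f^*\ch(\cF)=\ch(f^*\cP)=\sum_j(-1)^j\ch(L_jf^*\cF)=\ch(f^![\cF]).
\]

To prove the claim, let $U\subset Y$ be an open set on which $\cF$ has a finite free resolution $L$. Lemma \ref{lift} gives a morphism $\phi\colon\cP_L\to\cP|_U$ inducing the identity of $\cF^\infty$. Its component $\phi_0$ compares two projective resolutions of $\cF^\infty|_U$. It is therefore a homotopy equivalence, and it is unique up to homotopy. Homotopies can be pulled back, so the morphism $f^*\phi\colon\cP_{f^*L}\to f^*\cP$ is an isomorphism on every $h^{-j}$. By \eqref{hol}, this gives \eqref{tor} on $f^{-1}(U)$, compatibly with $\db$.

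Let $(L',\phi')$ be another local choice. Near any point of the overlap there is a holomorphic chain map $\lambda\colon L\to L'$ over the identity of $\cF$, and $f^*\lambda$ induces the canonical identification between the two descriptions of $L_jf^*\cF$. Since $\phi'_0\lambda$ is homotopic to $\phi_0$, the local isomorphisms agree. This proves \eqref{tor}.

For products, let $\cP_1$, $\cP_2$ be models of coherent sheaves $\cF_1$, $\cF_2$ on $X$. Choose locally $\phi^{(a)}\colon\cP_{L_a}\to\cP_a$ as above, for $a=1,2$. Tensor products also preserve homotopies. So the morphisms $\phi^{(1)}\otimes\phi^{(2)}\colon\cP_{L_1\otimes L_2}\to\cP_1\otimes\cP_2$ induce local isomorphisms
\[
\Tor_j(\cF_1,\cF_2)^\infty\simeq h^{-j}(\cP_1\otimes\cP_2),
\]
which commute with $\db$ and glue for the same reason. Propositions \ref{cohesive} (ii) and \ref{devissage} then give $\ch(\cF_1)\ch(\cF_2)=\ch([\cF_1]\cdot[\cF_2])$.
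\end{proof}

\begin{proposition}\label{bundles}
If $V$ is a holomorphic vector bundle, $\ch(V)$ is its usual Chern character. In particular $\ch(\cO_X)=1$.
\end{proposition}

\begin{proof}
A line bundle $L$ has the model $\cP_L$, so $\ch(L)=e^{c_1(L)}$ by Proposition \ref{identities} (iii) and \eqref{line}. In general, the pullback of $V$ to its flag bundle is a successive extension of line bundles. By Propositions \ref{whitney} and \ref{functor}, the two Chern characters agree there. The pullback to the flag bundle is injective by Proposition \ref{deligne} (ii).
\end{proof}

\begin{remark}
The construction also works over $\Z$, a possibility raised in the introduction of \cite{Gri}. Replace $\Q$ by $\Z$ in the complexes $\Q_\cS$, and replace $\ch(\bA)$ by the form $c(\bA)$ obtained from it by \eqref{newton}. This form has integral periods on $\Gr$, and its component of degree $2p$ lies in $F^p$ when $\bA$ is a lift. The proofs above then apply, with sums of classes read as products and the assertions on tensor products omitted. They give classes $c_p(\cF)\in H_D^{2p}(X,\Z(p))$ satisfying the statements about $c$ in (i)--(iii). This will not be used below.
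\end{remark}

\section{The Grothendieck--Riemann--Roch theorem}\label{sec:grr}

From now on, the only properties of $\ch$ that we use are (i)--(iii) of Theorem \ref{main}. Both cases of the Riemann--Roch formula rest on the following observation.

\begin{lemma}\label{koszul}
Let $q\colon Y\to Z$ be a holomorphic submersion with a holomorphic section $s$. Assume that $s(Z)$ is the zero locus of a holomorphic section of a vector bundle $B$, transverse to the zero section. Then, for $\cF$ coherent on $Z$,
\[
[s_*\cF]=\sum_k(-1)^k[\Lambda^kB^*\otimes q^*\cF]\quad\text{in }G(Y).
\]
\end{lemma}

\begin{proof}
The augmented Koszul complex $\Lambda^\bullet B^*\to s_*\cO_Z\to0$ is bounded and exact, and all its terms are flat over $q^{-1}\cO_Z$. It therefore stays exact after tensoring with $q^{-1}\cF$.
\end{proof}

\subsection{Immersions}

We prove Theorem \ref{main} (iv). Let $N=N_{Z/X}$, and let $d$ be its rank; we may assume $d\geq1$. Consider $q\colon P=\PP(N\oplus\cO_Z)\to Z$, and the section $s$ given by the line $0\oplus\cO_Z$.

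\begin{lemma}\label{zero}
For $\cF$ coherent on $Z$, we have $\ch(s_*\cF)=s_*\bigl(\ch(\cF)\td(N)^{-1}\bigr)$.
\end{lemma}

\begin{proof}
Let $Q=q^*(N\oplus\cO_Z)/\cO(-1)$ and $\xi=c_1(\cO(1))$. We have $s^*Q=N$ and $s^*\xi=0$.

We first check that $s_*1=c_d(Q)$. The Whitney formula gives $c_d(Q)=\sum_jq^*c_j(N)\,\xi^{d-j}$. Hence $\xi\, c_d(Q)=0$ by Proposition \ref{deligne} (ii), and $q_*c_d(Q)=1$ by \eqref{push}. Likewise $\xi\cdot s_*1=s_*s^*\xi=0$ and $q_*s_*1=1$. So the difference $y=s_*1-c_d(Q)$ satisfies $q_*y=0$ and $\xi y=0$. Write $y=\sum_{j=0}^dq^*y_j\,\xi^j$. The first equation gives $y_d=0$, and the second then gives $y_j=0$ for $j<d$.

The section of $Q$ induced by $\cO_Z$ vanishes transversally along $s(Z)$. By the splitting principle, $\sum_k(-1)^k\ch(\Lambda^kQ^*)=c_d(Q)\td(Q)^{-1}$. Lemma \ref{koszul} and the projection formula now yield
\[
\ch(s_*\cF)=q^*\ch(\cF)\,\td(Q)^{-1}\cdot s_*1=s_*\bigl(\ch(\cF)\td(N)^{-1}\bigr).\qedhere
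\]
\end{proof}

Let $W$ be the blowup of $X\times\PP^1$ along $Z\times\{\infty\}$, with its projection $\sigma\colon W\to X$. We recall its geometry \cite[\S\,5.1]{Fu}. The fibre of $W\to\PP^1$ over $0$ is a copy $X_0$ of $X$. The fibre over $\infty$ is the sum of two smooth hypersurfaces, namely $P$ and the blowup $\tilde X$ of $X$ along $Z$. Therefore
\begin{equation}\label{divisors}
c_1(\cO_W(X_0))=c_1(\cO_W(P))+c_1(\cO_W(\tilde X)).
\end{equation}
The strict transform of $Z\times\PP^1$ is an embedding $j\colon Z\times\PP^1\to W$. Its image does not meet $\tilde X$, and it meets $X_0$ and $P$ transversally, along $Z$ and $s(Z)$ respectively.

Put $\cG=j_*\pr_1^*\cF$. Near the support of $\cG$, the hypersurfaces $X_0$ and $P$ are defined by local coordinates of $\PP^1$, and these act injectively on $\cG$. So the pullbacks of $[\cG]$ to $X_0$, $P$ and $\tilde X$ are $[i_*\cF]$, $[s_*\cF]$ and $0$.

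For any smooth hypersurface $\kappa\colon T\to W$, Proposition \ref{deligne} (iii) and functoriality give
\[
\ch(\cG)\,c_1(\cO_W(T))=\kappa_*\kappa^*\ch(\cG)=\kappa_*\ch(\kappa^![\cG]).
\]
We multiply \eqref{divisors} by $\ch(\cG)$ and apply $\sigma_*$. Since $\sigma$ restricts to the identity on $X_0$ and to $i\circ q$ on $P$, we obtain
\[
\ch(i_*\cF)=i_*q_*\ch(s_*\cF).
\]
By Lemma \ref{zero}, the right-hand side is $i_*\bigl(\ch(\cF)\td(N)^{-1}\bigr)$. This proves (iv).\qed

\subsection{Projective morphisms}

Let $V$ be a holomorphic bundle of rank $r$ on $Y$, and let $\pi\colon P=\PP(V)\to Y$. Besides Grauert's coherence theorem, we use two standard facts on direct images \cite[Ch.~III and IV]{BaSt}:
\begin{enumerate}
\item[(a)] Higher direct images of coherent sheaves under a proper holomorphic map commute with flat base change.
\item[(b)] For $\cG$ coherent on $Y$ and $0\leq k<r$, the sheaf $R^j\pi_*(\pi^*\cG\otimes\cO(-k))$ is $\cG$ if $j=k=0$, and is zero otherwise.
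\end{enumerate}

\begin{lemma}\label{generate}
The group $G(P)$ is generated by the classes $[\cO(-k)]\cdot\pi^!y$, where $0\leq k<r$ and $y\in G(Y)$.
\end{lemma}

\begin{proof}
Let $Q=\pi^*V/\cO(-1)$, and let $\pi_1,\pi_2\colon P\times_YP\to P$ be the projections. The composite $\pi_1^*\cO(-1)\to V\to\pi_2^*Q$ is a section of $\pi_1^*\cO(1)\otimes\pi_2^*Q$, which vanishes transversally along the diagonal $\Delta$. For $\cF$ coherent on $P$, Lemma \ref{koszul} with $q=\pi_2$ gives
\[
[\Delta_*\cF]=\sum_{k=0}^{r-1}(-1)^k\bigl[\pi_1^*\cO(-k)\otimes\pi_2^*(\Lambda^kQ^*\otimes\cF)\bigr].
\]
Applying $\pi_{1!}$ and using (a), we get
\[
[\cF]=\sum_{k=0}^{r-1}(-1)^k[\cO(-k)]\cdot\pi^!\pi_![\Lambda^kQ^*\otimes\cF].\qedhere
\]
\end{proof}

\begin{proposition}\label{projection}
For every $x\in G(P)$, we have $\ch(\pi_!x)=\pi_*\bigl(\ch(x)\td(T_{P/Y})\bigr)$.
\end{proposition}

\begin{proof}
We may take $x=[\cO(-k)]\cdot\pi^!y$ as in Lemma \ref{generate}. Then $\pi_!x=\delta_{k,0}\,y$ by (b), and $\ch(x)=e^{-k\xi}\pi^*\ch(y)$, where $\xi=c_1(\cO(1))$. By the projection formula, it remains to show that
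\[
\pi_*\bigl(e^{-k\xi}\td(T_{P/Y})\bigr)=\delta_{k,0}\qquad(0\leq k<r).
\]
Let $a_1,\dots,a_r$ be the formal Chern roots of $V$. By the Euler sequence, the class to be pushed forward is $\Phi(\xi)$, where
\[
\Phi(z)=e^{-kz}\prod_{j=1}^r\frac{z+a_j}{1-e^{-z-a_j}} .
\]
By Proposition \ref{deligne} (ii) and \eqref{push}, $\pi_*\Phi(\xi)$ is the coefficient of $z^{r-1}$ in the remainder of $\Phi$ modulo $\prod_j(z+a_j)$. This coefficient is a universal symmetric power series in the $a_j$, so we may compute it when the $a_j$ are small complex numbers. It is then the sum of the residues of $\Phi(z)\,dz/\prod_j(z+a_j)$ in the unit disc. With $w=e^z$, this sum equals
\[
\frac1{2\pi\sqrt{-1}}\oint\frac{w^{r-1-k}\,dw}{\prod_j(w-e^{-a_j})},
\]
where the contour surrounds all the points $e^{-a_j}$. Since $k\leq r-1$, the integrand has no other finite pole. Letting the contour go to infinity, we find $1$ if $k=0$ and $0$ if $k>0$.
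\end{proof}

Finally, let $f=\pi\circ i$, where $i\colon X\to P$ is a closed immersion. We have $f_!=\pi_!\,i_!$, $\td(P)=\td(T_{P/Y})\,\pi^*\td(Y)$ and $i^*\td(P)=\td(X)\td(N_{X/P})$. Proposition \ref{projection} and part (iv) give
\begin{align*}
\ch(f_![\cF])\td(Y)&=\pi_*\bigl(\ch(i_*\cF)\td(P)\bigr)\\
&=\pi_*i_*\bigl(\ch(\cF)\td(N_{X/P})^{-1}\,i^*\td(P)\bigr)
=f_*\bigl(\ch(\cF)\td(X)\bigr).
\end{align*}
This is (v), and Theorem \ref{main} is proved.\qed

\end{document}
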